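\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\providecommand{\sgn}{\operatorname{sgn}}
\providecommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Cubic moment in short intervals]{The cubic moment of symmetric square $L$-functions in short intervals of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula with a power saving for the cubic moment of central values of symmetric square $L$-functions when the weight runs over an interval of length $K^{3/5+\epsilon}$ around $K$. For almost all intervals the length $K^{1/2+\epsilon}$, which corresponds to the convexity bound, is sufficient. The main ingredient is an exact summation formula that turns the non-diagonal part of the twisted second moment into products of two quadratic Dirichlet $L$-functions weighted by Weyl sums for quadratic roots. The Weyl sums are then averaged using Maa{\ss} forms of weight $1/2$.
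\end{abstract}

\keywords{symmetric square $L$-functions; cubic moment; Zagier $L$-series; Jacobi forms; Maa{\ss} forms of half-integral weight; large sieve.}
\subjclass[2020]{Primary: 11F67; Secondary: 11F37, 11F50, 11F72.}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A moment of $L$-functions carries more information about individual central values when the family is smaller. For symmetric square $L$-functions in the weight aspect, the known asymptotic formulas for the second and third moments require an additional average over the weight. The basic question is how short this average can be.

The twisted first moment in a single weight is given by an exact formula \cite{Z, BF1}. Balkanova, Bhowmik, Frolenkov and Raulf \cite{BBFR} combined this formula with an approximate functional equation and with the Eisenstein series of weight $1/2$ to evaluate a mixed moment, and proposed the same route to the second moment. With a full average over the weight, the second moment was evaluated by Khan \cite{Kh} and the cubic moment by Das and Khan \cite{DK}; see also \cite{BF2}.

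Short intervals have mostly been studied for Maa{\ss} forms with spectral parameter in $[K,K+G]$. Khan and Young \cite{KY} proved the mean Lindel\"of estimate for the second moment when $G\geq K^{1/5+\epsilon}$. For the cubic moment, Li reached $G\geq K^{18/19+\epsilon}$ (see the account in \cite{BF3}), and Balkanova and Frolenkov \cite{BF3} recently proved an asymptotic formula for $G\geq K^{6/7+\epsilon}$. We know of no result on the cubic moment in short intervals for holomorphic forms.

To state the results, let $H_{2k}$ be the normalized Hecke basis of the cusp forms of level one and weight $2k$, and put
\begin{equation*}
M(k):=\sum_{f\in H_{2k}}\omega(f)L^3(\sym^2f,1/2),\qquad
\omega(f):=\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle}.
\end{equation*}
Let $P$ be the polynomial of degree six determined by the theorem of Das and Khan (see Lemma \ref{lem:DK}). For a fixed $h\in C_0^{\infty}(\R)$ define $E(K,G)$ by
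\begin{equation*}
\sum_k h\left(\frac{k-K}{G}\right)M(k)=
\int_0^{\infty} h\left(\frac{x-K}{G}\right)P(\log x)\,dx+E(K,G).
\end{equation*}

\begin{thm}\label{mainthm}
Let $\epsilon_0,\epsilon>0$ and $K^{1/2+\epsilon_0}\leq G\leq K^{1-\epsilon_0}$. Then
\begin{equation}\label{eq:all}
E(K,G)\ll K^{\epsilon}\left(\frac{K^{3/2}}{G^{3/2}}+\frac{G}{K^{1/2}}\right),
\end{equation}
\begin{equation}\label{eq:almostall}
\frac1K\int_K^{2K}|E(T,G)|^2dT\ll K^{\epsilon}\left(\frac{K^2}{G^2}+\frac{G^2}{K}\right).
\end{equation}
\end{thm}

If $\int h\neq0$, the main term has order $G\log^6K$. Thus the asymptotic formula holds with a power saving in \emph{every} interval of length $K^{3/5+\epsilon}$ and in \emph{almost all} intervals of length $K^{1/2+\epsilon}$. The exponent $1/2$ is the convexity threshold of the problem: one form attaining the convexity bound $k^{1/2+o(1)}$ would by itself contribute $K^{1/2+o(1)}$.

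We deduce Theorem \ref{mainthm} from a bound for the Fourier transform of $M(k)$. For a fixed $\eta\in C_0^{\infty}(\R^+)$ let
\begin{equation*}
S(\phi):=\sum_k\eta(k/K)M(k)e^{2ik\phi}.
\end{equation*}

\begin{thm}\label{thm:fourier}
Let $\delta,\epsilon>0$ and $K^{\delta}\leq U\leq K^{1/2}$. Then
\begin{equation*}
\int_{U/K\leq|\phi|\leq2U/K}|S(\phi)|^2d\phi\ll U^4K^{-1+\epsilon}.
\end{equation*}
\end{thm}

The lowest frequencies produce the main term. They are covered by \cite{DK}, as shown in Section \ref{sec:MT}. For the other frequencies we start as in \cite{BBFR, BF2, BF3}, using the exact formula for one $L$-function and the approximate functional equation for the other two. This leads to sums of Zagier $L$-series of the shape
\begin{equation}\label{eq:sketch1}
\sum_{m,n\ll K}\ \sum_{u\ll U^2}\Zag_{u^2-4umn}(1/2)
\end{equation}
with an oscillating weight.

In \cite{BF2, BF3} a Voronoi formula is applied to the sum over $m$. We do this too, but regard the summands as coefficients of a Jacobi form of index $un$ (Lemma \ref{lem:voronoi}). The new point is that the sum over $u$ can then be evaluated exactly (Lemma \ref{lem:tree}). The defects caused by common factors of $u$ and $n$ are cancelled by the Hecke relations. As a result, Theorem \ref{thm:summation} transforms \eqref{eq:sketch1} into sums of the shape
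\begin{equation}\label{eq:sketch2}
\sum_{|D|\ll U^4}L^2(1/2,\chi_D)\sum_{n\ll K}W_D(n),
\end{equation}
where, with $e(x):=\exp(2\pi ix)$,
\begin{equation*}
W_D(n):=\sum_{\substack{v\Mod{2n}\\ v^2\equiv D\Mod{4n}}}e\left(\frac{v}{2n}\right).
\end{equation*}
Without the twist $n$, squares of quadratic $L$-functions already appear in \cite{IM} and \cite{KY}.

No arithmetic condition links $n$ and $D$ in \eqref{eq:sketch2}. Hence the sum over $n$ can be treated by the spectral theory of weight $1/2$ at a fixed level, as in \cite{DFI}. We obtain square root cancellation in both $u$ and $n$. In our normalization the error term of \cite[Theorem~1.1]{BF3} is $K^{3+\epsilon}G^{-5/2}$, and these two cancellations save the factors $K/G$ and $K^{1/2}$.

Finally, we state what is not proved here. The second moment in a single weight, the problem raised in \cite{BBFR}, is not settled. Maa{\ss} forms are not treated. The central values are not known to be non-negative, so Theorem \ref{mainthm} does not bound the third absolute moment.

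%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $K$ is large and $K^{\delta}\leq U\leq K^{1/2}$. A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for all $A$. For a function $F$ on $\R^+$ we write
\begin{equation*}
\widetilde F(w):=\int_0^{\infty}F(x)x^{w}\frac{dx}{x},\qquad
\|F\|^2:=\int_0^{\infty}|F(x)|^2\frac{dx}{x}.
\end{equation*}
We call a smooth function $F$ \emph{admissible} if it is supported in $[K^{-3},K^3]$, is bounded by a fixed power of $K$, and for some constant $C$ satisfies
\begin{equation}\label{eq:adm}
\widetilde F(i\tau)\ll_AK^{-A}(1+|\tau|)^{-A}\quad\text{unless}\quad U/C\leq|\tau|\leq CU.
\end{equation}

The Mellin transform of a product is a convolution. Therefore, after enlarging $C$, admissibility is preserved under multiplication by any $V$ such that $(x\frac{d}{dx})^jV\ll_jK^B$ on $[K^{-4},K^4]$ with $B$ independent of $j$. In particular, \eqref{eq:adm} holds for $\widetilde F$ and $\widetilde F'$ on every fixed vertical line.

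Some of our functions depend on parameters $z_1,z_2,y$. Implied constants may grow polynomially in these parameters, which are always integrated against rapidly decreasing functions.

\subsection{A Voronoi formula of index $N$}

A discriminant is an integer $D\equiv0,1\Mod4$. If $D\neq0$, write $D=D_0\ell^2$ with $D_0$ fundamental or $D_0=1$, and put $\chi_D:=(\frac{D_0}{\cdot})$. The central value of Zagier's $L$-series is (see \cite[Section~4]{BF1})
\begin{equation}\label{eq:zagier}
\Zag_D:=\Zag_D(1/2)=L(1/2,\chi_D)\prod_{p^j\|\ell}T_p(j),\quad
T_p(j):=j+1-\frac{j\chi_D(p)}{\sqrt p}.
\end{equation}
In particular, $\Zag_D\ll|D|^{1/2}$. For integers $N\geq1$, $v$ and $D\neq0$ such that $c=(v^2-D)/4N$ is an integer, let
\begin{equation*}
a(N,v,D):=\sum_{d|(N,v,c)}d^{1/2}\Zag_{D/d^2}.
\end{equation*}
If $c\notin\Z$, let $a(N,v,D):=0$. This function depends on $v$ modulo $2N$ and is even in $v$. Put
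\begin{align*}
\gamma_-(w)&:=\pi^{-1}(2\pi)^{2w}\Gamma^2(1/2-w)\sin\pi(w-1/4),\\
\gamma_+(w)&:=(\sqrt2\pi)^{-1}(2\pi)^{2w}\Gamma^2(1/2-w).
\end{align*}
Then $|\gamma_-|^2+|\gamma_+|^2=1$ on the imaginary axis. For $F\in C_0^{\infty}(\R^+)$, $\xi>0$ and $\sigma<1/2$ define
\begin{equation}\label{eq:check}
\check F(\pm\xi):=\frac{1}{2\pi i}\int_{(\sigma)}\widetilde F(1/2+w)\gamma_{\pm}(w)\xi^{w-1/2}dw.
\end{equation}

\begin{lem}\label{lem:voronoi}
For $F\in C_0^{\infty}(\R^+)$, $N\geq1$ and $u\in\Z$ we have
\begin{multline*}
\sum_{D<0}a(N,u,D)F\left(\frac{|D|}{4N}\right)=c_1\widetilde F(1)+c_2\widetilde F'(1)\\
+\frac{1}{\sqrt{2N}}\sum_{v\Mod{2N}}e\left(\frac{uv}{2N}\right)\sum_{D\neq0}a(N,v,D)\check F\left(\frac{D}{4N}\right),
\end{multline*}
where $c_1,c_2\ll N^2$ depend only on $N$ and $u$.
\end{lem}

\begin{proof}
Let $\tau=x+iy$, let $W_{\kappa,\mu}$ be the Whittaker function, and put
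\begin{gather*}
\mathcal W(y):=\Gamma\left(\tfrac12-\tfrac{\sgn y}{4}\right)\frac{W_{\sgn(y)/4,0}(4\pi|y|)}{(4\pi|y|)^{1/2}},\\
\theta_{N,u}(\tau,z):=\sum_{t\equiv u\Mod{2N}}e\left(\frac{t^2\tau}{4N}+tz\right),\\
f_{N,u}(\tau):=y^{1/4}\Bigl(\alpha_{N,u}\log y+\alpha'_{N,u}
+\sum_{D\neq0}a(N,u,D)\mathcal W\Bigl(\frac{Dy}{4N}\Bigr)e\Bigl(\frac{Dx}{4N}\Bigr)\Bigr).
\end{gather*}
We claim that, for suitable constants $\alpha_{N,u},\alpha'_{N,u}\ll N$, the vector $(f_{N,u})_u$ transforms under $\textup{SL}_2(\Z)$ like $(\theta_{N,u}(\tau,0))_u$. In particular,
\begin{equation}\label{eq:inversion}
f_{N,u}(-1/\tau)=\sqrt{\frac{\tau}{2Ni}}\sum_{v\Mod{2N}}e\left(\frac{uv}{2N}\right)f_{N,v}(\tau).
\end{equation}

For $N=1$ choose the constants so that $\alpha_{1,1}=\alpha'_{1,1}=0$ and $y^{1/4}(f_{1,0}+f_{1,1})(4\tau)$ is a multiple of the Eisenstein series $E^{(1/2)}_{(0;\infty)}(\tau;1/2)$ of \cite[Section~2.3]{BBFR}. Then \cite[Lemma~2.2]{BBFR} states that
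\begin{equation*}
(f_{1,0}+f_{1,1})(-1/\tau)=\sqrt{2\tau/i}\,f_{1,0}(\tau).
\end{equation*}
This identity and its image under $\tau\mapsto-1/\tau$ give the claim for $N=1$.

Consequently, $J:=y^{1/2}\sum_u\overline{f_{1,u}}\,\theta_{1,u}$ transforms like a Jacobi form of weight $0$ and index $1$. By \cite[Theorem~4.1]{EZ}, whose proof of the transformation law does not use holomorphy in $\tau$, the function
\begin{equation*}
J_N(\tau,z):=\sum_{dd'=N}\ \sum_{b\Mod{d'}}J\left(\frac{d\tau+b}{d'},dz\right)
\end{equation*}
transforms with weight $0$ and index $N$. Consider the term of $J$ indexed by $t$ and $D=t^2-4l$. It survives the sum over $b$ exactly when $d'|l$. It then becomes the term of index $N$ attached to the form $[N,dt,dl/d']$ of discriminant $d^2D$, with the factor $d'(d/d')^{3/4}=N^{1/4}d^{1/2}$. Hence
\begin{equation*}
J_N=N^{1/4}y^{1/2}\sum_{u\Mod{2N}}\overline{f_{N,u}}\,\theta_{N,u},
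\end{equation*}
where the terms with $D=0$ define the constants. The claim follows, since the $\theta_{N,u}$ are linearly independent functions of $z$ and transform by unitary matrices.

Thus the functions $y^{1/4}f_{N,u}$ are Maa{\ss} forms of weight $1/2$ and eigenvalue $1/4$ on $\Gamma(4N)$ with a common multiplier. Let
\begin{equation*}
Z_u^{\pm}(w):=\sum_{\pm D>0}a(N,u,D)(|D|/4N)^{-1/2-w}.
\end{equation*}
We apply the theorem of M\"uller, in the form \cite[Theorem~2.1]{BBFR}, to \eqref{eq:inversion}. It shows that $Z_u^-$ is holomorphic apart from a pole of order at most two at $w=1/2$, and that
\begin{equation*}
Z_u^-(w)=\frac1{\sqrt{2N}}\sum_{v\Mod{2N}}e\left(\frac{uv}{2N}\right)\sum_{\pm}\gamma_{\pm}(w)Z_v^{\pm}(-w).
\end{equation*}
The polar coefficients computed there are fixed linear combinations of the coefficients of the constant term on the right of \eqref{eq:inversion}, so they are $O(N^2)$. By the Phragm\'en-Lindel\"of principle $Z_u^-$ grows polynomially in vertical strips. The lemma follows by Mellin inversion.
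\end{proof}

\subsection{An identity for Weyl sums}

\begin{lem}\label{lem:tree}
For each $g\geq1$ and each discriminant $D\neq0$ there is a function $B_g(D,s)$, holomorphic for $\Re s>0$, such that
\begin{equation}\label{eq:Bbound}
B_g(D,s)\ll g^{1/2}(g|D|)^{\epsilon}\quad\text{for }\Re s\geq1/2,
\end{equation}
and such that for all $n\geq1$, $\Delta=D_0\ell^2$ and $\Re s>2$ we have
\begin{multline}\label{eq:tree}
\frac{\zeta(2s)}{\zeta(s)}\prod_{p|n}(1+p^{-s})\sum_{u=1}^{\infty}\frac1{u^s}\sum_{v\Mod{2un}}a(un,v,\Delta)e\left(\frac{v}{2n}\right)\\
=L(1/2,\chi_{\Delta})L(s,\chi_{\Delta})\sum_{g|(n,\ell)}B_g(\Delta/g^2,s)W_{\Delta/g^2}(n/g).
\end{multline}
\end{lem}

\begin{proof}
Write $\chi=\chi_{\Delta}$. Fix a prime $p$, let $p^{\kappa}\|\ell$ and put $x=p^{-s}$. For a rational binary form $Q$ of discriminant $\Delta$, consider the tree of homothety classes of lattices in $\Q_p^2$. Define the \emph{level} $\lambda(\Lambda)\leq\kappa$ of a vertex as the least $p$-adic valuation of the coefficients of $Q|_{\Lambda}/[\Z_p^2:\Lambda]$. The levels follow the pattern familiar from isogeny volcanoes:
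\begin{itemize}
\item a vertex of level $\lambda<\kappa$ has one neighbour of level $\lambda+1$ and $p$ neighbours of level $\lambda-1$;
\item a vertex of level $\kappa$ has $1+\chi(p)$ neighbours of level $\kappa$, and its other neighbours have level $\kappa-1$.
\end{itemize}
Indeed, let $[A,B,C]$ be the primitive form at the vertex. Neighbours correspond to lines modulo $p$, and a non-isotropic line lowers the level by one. For an isotropic line we may assume that $p|A$, and the neighbour is $[A/p,B,pC]$. If $p\nmid B^2-4AC$, there are $1+\chi(p)$ such lines and the level is unchanged. Otherwise there is one, and $p|B$, $p\nmid C$. In this case the level rises by one if $p^2|A$, which is equivalent to $\lambda<\kappa$, and is unchanged if not.

Put $a_p(\lambda):=\sum_{0\leq j\leq\lambda}p^{j/2}T_p(\kappa-j)$, which is zero for $\lambda<0$. By \eqref{eq:zagier},
\begin{equation}\label{eq:aproduct}
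a(N,v,\Delta)=L(1/2,\chi)\prod_pa_p(\lambda_p),
\end{equation}
where $\lambda_p$ is the level of $\Z_p^2$ for the form $[N,v,(v^2-\Delta)/4N]$. By the above pattern, the sum
\begin{equation*}
F(\Lambda):=\sum_{\Lambda'}x^{\operatorname{dist}(\Lambda,\Lambda')}a_p(\lambda(\Lambda'))
\end{equation*}
converges for $|x|<1$ and depends only on $\lambda=\lambda(\Lambda)$. We denote it by $F_{\lambda}$. Then
\begin{equation}\label{eq:F0}
F_{-1}=xF_0,\qquad\text{and}\qquad F_0=\frac{1+x}{1-\chi(p)x}\quad\text{if }\kappa=0.
\end{equation}
A path without backtracking rises for $i$ steps, stays at level $\kappa$ for $j$ steps and descends for $r$ steps. There are at most $3p^r$ such paths from a given vertex, and $a_p(\lambda+i-r)\ll(\kappa+1)p^{(\lambda+i-r)/2}$. Hence
\begin{equation}\label{eq:Fbound}
F_{\lambda}\ll(\kappa+1)^3p^{\lambda/2}\quad\text{for }\lambda\geq-1,\ |x|\leq p^{-1/2}.
\end{equation}

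Now let $Q_v:=[n,v,c]$ with $c=(v^2-\Delta)/4n\in\Q$. The forms $[un,v+2nb,*]$, $b\Mod u$, arise from $Q_v$ by passing to the lattices spanned by $(u,0)$ and $(b,1)$. At $p$ these lattices are exactly the vertices whose path from $\Lambda_0:=\Z_p^2$ avoids the neighbour $\Lambda_1:=\Z_p\oplus p\Z_p$. The part of $F(\Lambda_0)$ coming from them equals $(F(\Lambda_0)-xF(\Lambda_1))/(1-x^2)$. It vanishes if $c\notin\Z_p$, because then none of these forms is $p$-integral. By \eqref{eq:aproduct}, the left-hand side of \eqref{eq:tree} is
\begin{equation}\label{eq:sigma}
\frac{\zeta(2s)}{\zeta(s)}L(1/2,\chi)\sum_{v\Mod{2n}}e\left(\frac v{2n}\right)\prod_p\sigma_p(v),
\end{equation}
where $\sigma_p(v)$ is $F(\Lambda_0)-xF(\Lambda_1)$ divided by $1-x^2$ if $p\nmid n$, and by $1-x$ if $p|n$.

Let
\begin{equation*}
G_p(j):=\frac{F_j-F_{j-1}}{1-x},\qquad I_p(v):=\sum_{0\leq j\leq\lambda(\Lambda_0)}G_p(j).
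\end{equation*}
We show that $\sigma_p$ can be replaced by $I_p$ in \eqref{eq:sigma}. The form at $\Lambda_1$ is $[n/p,v,pc]$. If $p\nmid n$, then either $\lambda(\Lambda_0)<0$, or $\lambda(\Lambda_0)=0$ and $\lambda(\Lambda_1)=-1$. In both cases $\sigma_p=I_p$, by \eqref{eq:F0}.

Suppose that $p|n$. If $\lambda(\Lambda_1)<0$, then $c\notin\Z_p$ and $\sigma_p=I_p=0$. If $\lambda(\Lambda_1)\geq0$, then $\lambda(\Lambda_0)\geq-1$ and
\begin{equation*}
\sigma_p(v)-I_p(v)=\frac{F_{-1}-xF(\Lambda_1)}{1-x}.
\end{equation*}
So $\sigma_p-I_p$ depends only on $\lambda(\Lambda_1)$, and is therefore invariant under $v\mapsto v+2n/p$. The factors $\sigma_q$ and $I_q$ with $q\neq p$ are also invariant, since this shift is a unipotent substitution over $\Z_q$. The shift multiplies $e(v/2n)$ by $e(1/p)\neq1$, so $\sigma_p-I_p$ contributes nothing. We can thus make the replacement one prime at a time.

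Finally, $\prod_pI_p(v)$ is the sum of $\prod_pG_p(\operatorname{ord}_pg)$ over those $g\geq1$ for which $Q_v/g$ is integral. Such $g$ divide $(n,\ell)$, and the sum of $e(v/2n)$ over the corresponding $v$ is $W_{\Delta/g^2}(n/g)$. Since $G_p(0)=F_0$, we obtain \eqref{eq:tree} with
\begin{equation*}
B_g(\Delta/g^2,s):=\prod_{p|\ell}G_p(\operatorname{ord}_pg)\frac{1-\chi(p)p^{-s}}{1+p^{-s}}.
\end{equation*}
Estimate \eqref{eq:Bbound} follows from \eqref{eq:Fbound}.
\end{proof}

\subsection{Maa{\ss} forms of weight $1/2$}

Let $q\in\{4,8\}$, and consider weight $1/2$ with the theta multiplier on $\Gamma_0(q)$. We write $\int d\varpi$ for the sum over an orthonormal basis of the discrete spectrum plus the Plancherel integral over the Eisenstein series. The form $u_{\varpi}$ has eigenvalue $1/4+t^2$, where $t=t_{\varpi}$, and its non-constant Fourier terms are
\begin{equation*}
\rho_{\varpi}(n)W_{\sgn(n)/4,it}(4\pi|n|y)e(nx).
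\end{equation*}
Let $S(m,n;c)$ be the Kloosterman sum for this multiplier. For $D<0$ and $\varphi\in C_0^{\infty}(\R^+)$, the Kuznetsov formula (see \cite{Bl} and \cite[Section~6]{Su}) reads
\begin{equation}\label{eq:kuz}
\sum_{q|c}\frac{S(1,D;c)}{c}\varphi\left(\frac{4\pi\sqrt{|D|}}{c}\right)
=c_0\sqrt{|D|}\int\overline{\rho_{\varpi}(1)}\rho_{\varpi}(D)\mathcal K(t_{\varpi})\,d\varpi,
\end{equation}
where $c_0$ is an absolute constant and $\mathcal K(t):=\int_0^{\infty}K_{2it}(x)\varphi(x)\,dx/x$. For real $t_{\varpi}\geq0$ put
\begin{equation*}
b_{\varpi}(n):=|n|^{1/2}\Gamma\left(\tfrac12+\tfrac{\sgn n}{4}+it_{\varpi}\right)\rho_{\varpi}(n).
\end{equation*}

We need the analogue of the large sieve of Deshouillers and Iwaniec \cite{DI}. We include a proof by thickening a horocycle, in the spirit of \cite{BR}.

\begin{lem}\label{lem:LS}
For $H\geq1$, sufficiently large $T$ and any square integrable $c(\varpi)$ supported on $0\leq t_{\varpi}\leq T$ we have
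\begin{equation}\label{eq:LS}
\sum_{H\leq|n|\leq2H}\left|\int c(\varpi)b_{\varpi}(n)\,d\varpi\right|^2\ll(H+T^2)\int|c(\varpi)|^2d\varpi,
\end{equation}
\begin{equation}\label{eq:local}
\int_{T\leq t_{\varpi}\leq T+1}|b_{\varpi}(1)|^2d\varpi\ll T.
\end{equation}
\end{lem}

\begin{proof}
Let $n(x)$ and $n^-(r)$ be the upper and lower unipotent matrices, and let $a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. Each $u_{\varpi}$ with real $t$ generates a unitary principal series representation of the metaplectic group. The Fourier transform of the line model realizes it on $L^2(\R,d\xi/|\xi|)$, where $n(x)a(y)$ sends $\psi(\xi)$ to $e(x\xi)\psi(y\xi)$. The generator $Y$ of $n^-(r)$ acts as a constant multiple of
\begin{equation*}
\psi\mapsto\xi\psi''+(1/4+t^2)\psi/\xi.
\end{equation*}
The unit vector of weight $1/2$ is an absolute constant times
\begin{equation*}
W_{\sgn(\xi)/4,it}(4\pi|\xi|)\big/\Gamma\left(\tfrac12+\tfrac{\sgn\xi}{4}+it\right).
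\end{equation*}
By uniqueness of Whittaker functionals, the automorphic function attached to a smooth vector $\psi$ has $n$-th Fourier coefficient at $a(y)$ equal to an absolute constant times $|n|^{-1/2}b_{\varpi}(n)\psi(ny)$.

Fix $\psi\in C_0^{\infty}(\R\setminus\{0\})$ equal to $1$ for $1\leq|\xi|\leq4$. Let $\Phi$ be the integral of the attached automorphic functions against $c(\varpi)$, and assume that $\int|c|^2=1$. Then $\Phi$ and $T^{-2}Y\Phi$ have bounded $L^2$-norms on $\Gamma_0(q)\backslash\textup{SL}_2(\R)$. By Parseval's identity in $x$ and Sobolev's inequality in $r$, the left-hand side of \eqref{eq:LS} is
\begin{multline*}
\ll\int_{1/H}^{2/H}\int_0^1|\Phi(n(x)a(y))|^2\frac{dx\,dy}{y^2}\\
\ll T^2\int_0^{T^{-2}}\!\!\int_{1/H}^{2/H}\!\int_0^1\left(|\Phi|^2+|T^{-2}Y\Phi|^2\right)(n(x)a(y)n^-(r))\frac{dx\,dy\,dr}{y^2}.
\end{multline*}
The last measure is Haar measure. The bottom rows $y^{-1/2}(r,1)$ lie in a triangle with a vertex at the origin and of area $O(H/T^2)$. A unimodular lattice has $O(1+H/T^2)$ primitive vectors in such a triangle. So the domain of integration covers the quotient $O(1+H/T^2)$ times, and \eqref{eq:LS} follows.

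For \eqref{eq:local}, form the Poincar\'e series of $y^{1/2+iT}V(y)e(x)$, where $V\geq0$ is a fixed non-zero smooth function supported in $[1,2]$. Its norm is $O(1)$. For $y\asymp1$ and large $t$, the connection formula \cite[Eq.~13.14.33]{HMF} and the power series solutions of Whittaker's equation give
\begin{equation*}
W_{1/4,it}(y)=\sum_{\pm}\frac{\Gamma(\mp2it)}{\Gamma(1/4\mp it)}y^{1/2\pm it}(1+O(1/t)).
\end{equation*}
By unfolding and Stirling's formula, the inner product of the Poincar\'e series with $u_{\varpi}$ has absolute value $\gg T^{-1/2}|b_{\varpi}(1)|$ when $T\leq t_{\varpi}\leq T+1$. Bessel's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:weyl}
Let $\varphi$ be admissible and supported in $x\leq U^{1/4}$. For $1\leq H\leq K^3$ we have
\begin{equation*}
\sum_{H\leq-D\leq2H}\biggl|\sum_{c=1}^{\infty}\frac{W_D(c)}{\sqrt c}\varphi\Bigl(\frac{\pi\sqrt{|D|}}{c}\Bigr)\biggr|^2
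\ll(H+U^2)\|\varphi\|^2\log^2K+K^{-A}.
\end{equation*}
\end{lem}

\begin{proof}
Only discriminants $D$ contribute. Kohnen's identity \cite[Proposition~1]{DIT} gives
\begin{equation*}
\frac{W_D(c)}{\sqrt c}=(1-i)\frac{S(1,D;4c)}{4c}\times
\begin{cases}2,&c\text{ odd},\\1,&c\text{ even}.\end{cases}
\end{equation*}
Hence it suffices to bound the mean square of \eqref{eq:kuz} for $q=4$ and $q=8$. We have
\begin{equation*}
\mathcal K(t)=\frac1{2\pi i}\int_{(1)}2^{w-2}\Gamma(w/2+it)\Gamma(w/2-it)\widetilde\varphi(-w)\,dw.
\end{equation*}
By \eqref{eq:adm} and Stirling's formula, $\cosh(\pi t)\mathcal K(t)$ is negligible for $|t|\leq U/4C$. This includes the finitely many non-real $t_{\varpi}$.

For $t\geq U/4C$ we move the contour to $\Re w=-2J-1$, where $J$ is a large integer. On this line the Gamma factors multiplied by $\cosh(\pi t)$ are $O(t^{-J-1})$. Using the support of $\varphi$, we obtain
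\begin{equation}\label{eq:Kt}
\cosh(\pi t)\mathcal K(t)\ll_J\sum_{\pm}\sum_{j=0}^{J}\frac{|\widetilde\varphi(2j\pm2it)|}{t^{j+1/2}}+K^{B}t^{-J/2}
\end{equation}
with $B$ independent of $J$. The coefficients $b_{\varpi}(n)$ are polynomially bounded in mean square by \eqref{eq:LS}. Therefore only $U/4C\leq t_{\varpi}\leq CU$ matters in \eqref{eq:kuz}, and the last term of \eqref{eq:Kt} is negligible.

Since $|\Gamma(1/4+it)\Gamma(3/4+it)|\asymp e^{-\pi t}$, the remaining part of \eqref{eq:kuz} is $\int c(\varpi)b_{\varpi}(D)d\varpi$, where $c(\varpi)$ is independent of $D$ and $c(\varpi)\ll|b_{\varpi}(1)\cosh(\pi t)\mathcal K(t)|$. By \eqref{eq:local} and \eqref{eq:Kt}, up to a negligible error,
\begin{equation*}
\int|c(\varpi)|^2d\varpi\ll\sum_{j=0}^{J}U^{-2j}\sum_{m\in\Z}\max_{m\leq t\leq m+1}|\widetilde\varphi(2j+2it)|^2\ll\|\varphi\|^2\log^2K.
\end{equation*}
In the last step we used Sobolev's inequality and Plancherel's theorem for $x^{2j}\varphi(x)$ and $x^{2j}\varphi(x)\log x$. Now apply \eqref{eq:LS}.
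\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary evaluation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of $f\in H_{2k}$, so that
\begin{equation*}
L(\sym^2f,s)=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_f(n^2)}{n^s},\quad\Re s>1.
\end{equation*}
We first rewrite the exact formula for
\begin{equation*}
M_1(k,l):=\sum_{f\in H_{2k}}\omega(f)\lambda_f(l^2)L(\sym^2f,1/2).
\end{equation*}

\begin{lem}\label{lem:EF}
For $k\geq6$ and $l\geq1$ we have
\begin{multline*}
\sqrt l\,M_1(k,l)=\frac12\sum_{\pm}\frac{\Gamma'}{\Gamma}\left(k\pm\frac14\right)-\log l+c_3\\
+\frac12\Zag_{-4l^2}\Xi_k(0)+\sum_{\substack{t\geq1\\ t\neq2l}}\Zag_{t^2-4l^2}\,\Xi_k\left(\frac{t}{2l}\right),
\end{multline*}
where $c_3$ is an absolute constant and
\begin{equation}\label{eq:Xi}
\Xi_k(x):=\sqrt2\int_0^{\pi}\frac{\sgn(x-\cos\phi)}{|x-\cos\phi|^{1/2}}\cos((2k-1)\phi)\,d\phi.
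\end{equation}
Furthermore, $\Xi_k(x)\ll x^{-k}$ for $x\geq2$.
\end{lem}

\begin{proof}
This is \cite[Theorem~2.1]{BF1}, where the weights are hypergeometric functions denoted by $\Phi_k(x^2)$ for $x<1$ and $\sqrt x\,\Psi_k(x^{-2})$ for $x>1$. Let $\nu=2k-3/2$. By \cite[Lemma~6.1]{BF1} and \cite[Section~14.3]{HMF} they are the Legendre functions
\begin{equation*}
\Phi_k(x^2)=-\pi(P_{\nu}(x)+P_{\nu}(-x)),\qquad\sqrt x\,\Psi_k(x^{-2})=2Q_{\nu}(x).
\end{equation*}
The integrals of Mehler-Dirichlet and Heine,
\begin{gather*}
P_{\nu}(\cos\theta)=\frac{\sqrt2}{\pi}\int_0^{\theta}\frac{\cos((2k-1)\phi)}{\sqrt{\cos\phi-\cos\theta}}d\phi,\\
Q_{\nu}(x)=\frac1{\sqrt2}\int_0^{\pi}\frac{\cos((2k-1)\phi)}{\sqrt{x-\cos\phi}}d\phi,
\end{gather*}
give \eqref{eq:Xi}. The last assertion follows from the representation $Q_{\nu}(x)=\int_0^{\infty}(x+\sqrt{x^2-1}\cosh y)^{-\nu-1}dy$.
\end{proof}

Put $\theta_0:=U/K$. Let $\widehat\beta$ be any function supported on $\theta_0\leq|\phi|\leq2\theta_0$ with $\int|\widehat\beta|^2=1$, and let $\beta(k):=\int\widehat\beta(\phi)e^{2ik\phi}d\phi$. Then $\sum_k|\beta(k)|^2=\pi$. By duality, Theorem \ref{thm:fourier} is equivalent to the estimate
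\begin{equation}\label{eq:goal}
\mathcal S:=\sum_k\eta(k/K)\beta(k)M(k)\ll U^2K^{-1/2+\epsilon},
\end{equation}
uniformly in $\widehat\beta$. For $\Omega\in C_0^{\infty}(\R^+)$ define
\begin{equation}\label{eq:Nl}
\mathcal N(l):=\frac1{\sqrt l}\sum_{1\leq u<4l}\Zag_{u^2-4ul}\,\Omega\left(\frac lu-\frac14\right).
\end{equation}

\begin{lem}\label{lem:weight}
There is an admissible function $\Omega(r)$, depending linearly on $\eta$ and supported on $r\asymp\theta_0^{-2}$, such that $\|\Omega\|^2\ll K/U^2$ and
\begin{equation*}
\sum_k\eta(k/K)\beta(k)M_1(k,l)=\mathcal N(l)+O(l^2K^{-A}).
\end{equation*}
\end{lem}

\begin{proof}
The first line of the formula in Lemma \ref{lem:EF} does not oscillate in $k$. Since $K\theta_0\geq K^{\delta}$, its contribution is negligible by Poisson summation. The terms with $t\geq4l$ contribute $O(l^2K^{-A})$. It remains to study
\begin{equation*}
w(x):=\sum_k\eta(k/K)\beta(k)\Xi_k(x),\qquad0\leq x\leq2,\quad|x-1|\geq1/2l.
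\end{equation*}

By Poisson summation, the sum $\sum_k\eta(k/K)\beta(k)\cos((2k-1)\phi)$ is negligible on $[0,\pi]$ unless $\phi$ or $\pi-\phi$ lies in $[\theta_0/2,3\theta_0]$. With an error $O(K^{-A}\log2l)$ in $w(x)$, we can thus restrict \eqref{eq:Xi} smoothly to the set where $\phi$ or $\pi-\phi$ lies in $[\theta_0/3,4\theta_0]$. Suppose that $x$ is not of the form $\cos\theta$ with $\theta_0/5\leq\theta\leq5\theta_0$. Then on this set the $j$-th derivative of $|x-\cos\phi|^{-1/2}$ is $O(\theta_0^{-j-1})$. Each integration by parts saves $K\theta_0=U$, so $w(x)\ll K^{-A}\log 2l$. Hence we may replace $w(x)$ by $V(\theta/\theta_0)w(\cos\theta)$, where $V$ is smooth, supported in $[1/6,6]$ and equal to $1$ on $[1/5,5]$.

For such $\theta$ and $k\asymp K$, regard \eqref{eq:Xi} as half of an integral over the circle. The same integration by parts restricts it smoothly to $\theta_0/8\leq|\phi|\leq8\theta_0$. Substituting $|\phi|=\theta+\theta_0y$, we obtain
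\begin{equation*}
\sum_{\pm}e^{\pm i(2k-1)\theta}\int_{\R}\frac{\sgn y}{|y|^{1/2}}B(y,\theta/\theta_0)e^{\pm i(2k-1)\theta_0y}dy,
\end{equation*}
where $B$ has bounded support and bounded derivatives. As a function of $\mu=(2k-1)\theta_0\asymp U$, the integral has $j$-th derivative $O(\mu^{-1/2-j})$, and so do its derivatives in $\theta/\theta_0$. Therefore,
\begin{equation*}
V(\theta/\theta_0)\Xi_k(\cos\theta)=U^{-1/2}\sum_{\pm}e^{\pm2ik\theta}I_{\pm}(k/K,\theta/\theta_0)+O(K^{-A}),
\end{equation*}
where $I_{\pm}$ have bounded derivatives and vanish unless $1/6\leq\theta/\theta_0\leq6$. Define
\begin{equation*}
\Omega\left(\tfrac14\cot^2\tfrac{\theta}{2}\right):=U^{-1/2}\sum_{\pm}\sum_k\eta(k/K)\beta(k)e^{\pm2ik\theta}I_{\pm}(k/K,\theta/\theta_0).
\end{equation*}
If $\cos\theta=(2l-u)/2l$, then $r:=\frac14\cot^2\frac{\theta}{2}$ equals $l/u-1/4$. This proves the stated formula.

Note that $dr/r=-2d\theta/\sin\theta$. In the integral for $\widetilde\Omega(i\tau)$ the phase has derivative $\pm2k-2\tau/\sin\theta$, so integration by parts gives \eqref{eq:adm}. Finally, we expand $I_{\pm}$ into rapidly convergent Fourier series in the second variable and apply Parseval's identity in $\theta$. This yields $\|\Omega\|^2\ll(U\theta_0)^{-1}\sum_k|\beta(k)|^2\ll K/U^2$.
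\end{proof}

Next, let
\begin{equation*}
L_{\infty}(k,s):=\pi^{-3s/2}\Gamma\left(\frac{s+1}{2}\right)\Gamma\left(\frac{s-1}{2}+k\right)\Gamma\left(\frac s2+k\right).
\end{equation*}
Since $L_{\infty}(k,s)L(\sym^2f,s)$ is entire and invariant under $s\mapsto1-s$,
\begin{equation}\label{eq:AFE}
L(\sym^2f,1/2)=\frac1{\pi i}\int_{(4)}\frac{L_{\infty}(k,1/2+z)}{L_{\infty}(k,1/2)}L(\sym^2f,1/2+z)e^{z^2}\frac{dz}{z}.
\end{equation}
When $\Re z_1,\Re z_2$ are non-negative and bounded, each derivative of
\begin{equation*}
\eta_{z_1,z_2}(x):=\eta(x)\prod_{i=1}^{2}\frac{L_{\infty}(Kx,1/2+z_i)}{K^{z_i}L_{\infty}(Kx,1/2)}
\end{equation*}
is bounded by a power of $2+|z_1|+|z_2|$. From now on $\Omega$ is the function that Lemma \ref{lem:weight} attaches to $\eta_{z_1,z_2}$. It is holomorphic in $z_1$ and $z_2$.

We apply \eqref{eq:AFE} to two factors in $M(k)$ and use the Hecke relation $\lambda_f(m^2)\lambda_f(n^2)=\sum_{d|(m,n)^2}\lambda_f((mn/d)^2)$. Up to a negligible error, this gives
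\begin{equation}\label{eq:decomp}
\mathcal S=\frac{-1}{\pi^2}\int_{(4)}\int_{(4)}K^{z_1+z_2}e^{z_1^2+z_2^2}\zeta(1+2z_2)\sum_{n=1}^{\infty}\frac{\mathcal B_n(1/2+z_1)}{n^{1/2+z_2}}\frac{dz_1dz_2}{z_1z_2},
\end{equation}
where
\begin{equation}\label{eq:Bn}
\mathcal B_n(s):=\zeta(2s)\sum_{m=1}^{\infty}\frac1{m^s}\sum_{d|(m,n)^2}\mathcal N\left(\frac{mn}{d}\right).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main term}\label{sec:MT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we deduce Theorem \ref{mainthm} from Theorem \ref{thm:fourier}. By the theorem of Das and Khan \cite[Theorem~1.2]{DK} and linearity, for each $\eta\in C_0^{\infty}(\R^+)$ we have
\begin{equation}\label{eq:DK}
\sum_k\eta(k/K)M(k)=KP_{\eta}(\log K)+O_{\eta,\epsilon}(K^{1/2+\epsilon}).
\end{equation}
Here $P_{\eta}$ is a polynomial of degree at most six, and of degree exactly six for non-zero $\eta\geq0$. We need some uniformity in $\eta$, which is automatic.

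\begin{lem}\label{lem:DK}
There is a polynomial $P$ of degree six with the following property. For each $\epsilon>0$ there is $J$ such that, uniformly for smooth $\eta$ supported in $[1/4,4]$,
\begin{equation*}
\sum_k\eta(k/K)M(k)=\int_0^{\infty}\eta(x/K)P(\log x)\,dx+O_{\epsilon}\left(\|\eta\|_{C^J}K^{1/2+\epsilon}\right).
\end{equation*}
\end{lem}

\begin{proof}
Starting from the leading one, each coefficient of $P_{\eta}$ is a pointwise limit of distributions in $\eta$, and hence a distribution. Let $\mathcal P(\eta):=P_{\eta}(0)$. Replacing $K$ by $\lambda K$ in \eqref{eq:DK} shows that $\mathcal P(\eta(\cdot/\lambda))=\lambda P_{\eta}(\log\lambda)$ for $\lambda>0$. Thus $\mathcal P$ is annihilated by $(x\frac{d}{dx})^7$, so it is given by a function $P(\log x)$. Taking $\lambda=K$ identifies the main term. The error terms divided by $K^{1/2+\epsilon}$ form a pointwise bounded family of continuous functionals on a Fr\'echet space. The uniform boundedness principle completes the proof.
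\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $\eta$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$. Put
\begin{equation*}
S_0(\phi):=\int_0^{\infty}\eta(x/K)P(\log x)e^{2ix\phi}dx,\qquad\widehat h(y):=\int_{\R}h(x)e^{-ixy}dx.
\end{equation*}
For $K\leq T\leq2K$, Fourier inversion gives
\begin{equation}\label{eq:ETG}
E(T,G)=\frac G\pi\int_{\R}\widehat h(2G\phi)e^{-2iT\phi}(S(\phi)-S_0(\phi))\,d\phi.
\end{equation}
Let $\epsilon$ be small and $\delta=\epsilon/(J+1)$. By Lemma \ref{lem:DK} applied to $\eta(x)e^{2iKx\phi}$, the range $|\phi|\leq K^{\delta-1}$ contributes $O(GK^{-1/2+2\epsilon})$. Outside this range $S_0$ is negligible. The range $|\phi|\geq K^{-1/2}$ is negligible as well, because $\widehat h$ decays rapidly and $S(\phi)\ll K^3$ by the convexity bound.

Split the remaining range into pieces $U/K\leq|\phi|\leq2U/K$. By the Cauchy-Schwarz inequality and Theorem \ref{thm:fourier}, one piece contributes
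\begin{equation*}
\ll G\,U^{5/2}K^{-1+\epsilon}(1+GU/K)^{-A}\ll K^{\epsilon}(K/G)^{3/2}
\end{equation*}
to \eqref{eq:ETG}. This proves \eqref{eq:all}. By Plancherel's theorem, the integral over $T\in\R$ of the squared modulus of the same contribution is
\begin{equation*}
\ll G^2U^4K^{-1+\epsilon}(1+GU/K)^{-A}\ll K^{3+\epsilon}G^{-2}.
\end{equation*}
This proves \eqref{eq:almostall}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-diagonal term}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The series $\mathcal B_n(s)$ represents the non-diagonal part of the second moment twisted by $\lambda_f(n^2)$. The following identity holds for an arbitrary test function.

\begin{thm}\label{thm:summation}
Let $\Omega\in C_0^{\infty}(\R^+)$, define $\mathcal B_n(s)$ by \eqref{eq:Nl} and \eqref{eq:Bn}, and put $\Omega_s(r):=(r+1/4)^{-s-1/2}\Omega(r)$. For $\Re s\geq4$ we have
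\begin{multline*}
\mathcal B_n(s)=R_n(s)+\frac1{\sqrt2}\sum_{jgc=n}\frac{(gc)^{s-3/2}}{j^s}\\
\times\sum_{D\neq0}L(1/2,\chi_D)L(s,\chi_D)B_g(D,s)W_D(c)\,\check\Omega_s\left(\frac{D}{4c^2}\right),
\end{multline*}
where $D$ runs over discriminants and
\begin{equation*}
R_n(s)\ll n^{\Re s+2}\left(|\widetilde\Omega_s(1)|+|\widetilde\Omega_s'(1)|\right).
\end{equation*}
\end{thm}

\begin{proof}
In \eqref{eq:Bn} write $d=d_0j^2$ with $d_0$ square-free. Then $d|(m,n)^2$ if and only if $d_0j|(m,n)$. Substituting $m=d_0jm'$, we find
\begin{equation}\label{eq:BtoA}
\mathcal B_n(s)=\zeta(2s)\sum_{jn'=n}j^{-s}\prod_{p|n'}(1+p^{-s})\,\mathcal A_{n'}(s),
\end{equation}
where $\mathcal A_n(s):=\sum_{m\geq1}m^{-s}\mathcal N(mn)$.

The form $[un,u,m]$ has content $(u,m)$, and the argument of $\Omega$ in $\mathcal N(mn)$ depends on $m$ and $u$ only through $m/u$. Therefore,
\begin{align*}
\zeta(s)\mathcal A_n(s)&=\frac1{\sqrt n}\sum_{u=1}^{\infty}\sum_{m>u/4n}\frac{a(un,u,u^2-4unm)}{m^{s+1/2}}\,\Omega\left(\frac{mn}{u}-\frac14\right)\\
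&=\frac1{\sqrt n}\sum_{u=1}^{\infty}\left(\frac nu\right)^{s+1/2}\sum_{D<0}a(un,u,D)\,\Omega_s\left(\frac nu\cdot\frac{|D|}{4un}\right).
\end{align*}
We apply Lemma \ref{lem:voronoi} with $N=un$ and $F(\xi)=\Omega_s(n\xi/u)$, so that $\check F(\xi)=(u/n)\check\Omega_s(u\xi/n)$. The polar terms are bounded by
\begin{equation*}
\frac{|\widetilde\Omega_s(1)|+|\widetilde\Omega_s'(1)|}{\sqrt n}\sum_{u=1}^{\infty}\left(\frac nu\right)^{\Re s-1/2}(un)^2\log(2un),
\end{equation*}
and they make up $R_n(s)$ after insertion into \eqref{eq:BtoA}. The other terms give the absolutely convergent series
\begin{equation*}
\frac{n^{s-3/2}}{\sqrt2}\sum_{\Delta\neq0}\check\Omega_s\left(\frac{\Delta}{4n^2}\right)\sum_{u=1}^{\infty}\frac1{u^s}\sum_{v\Mod{2un}}a(un,v,\Delta)e\left(\frac v{2n}\right).
\end{equation*}
The weight no longer depends on $u$, and the product over $p|n'$ in \eqref{eq:BtoA} is the one required by Lemma \ref{lem:tree}. We apply that lemma and put $n'=gc$, $\Delta=g^2D$.
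\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error terms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove \eqref{eq:goal}. We may assume that $\epsilon<\delta/5$. Insert a smooth dyadic partition of unity $\sum_NV(n/N)$ into \eqref{eq:decomp}. The terms with $N>K^{1+\epsilon}$ are negligible, as one sees by moving $z_2$ far to the right. For the other terms we move $z_2$ to $\Re z_2=\epsilon$ and apply Theorem \ref{thm:summation} with $s=1/2+z_1$.

\subsection{Polar terms and positive discriminants}

The function $\Omega_s$ is admissible. Hence $\widetilde\Omega_s(1)$ and $\widetilde\Omega_s'(1)$ are negligible, and so is $R_n(s)$. The factor $\gamma_+(w)$ decays exponentially on vertical lines. By \eqref{eq:adm} and \eqref{eq:check} it follows that $\check\Omega_s(\xi)\ll K^{-A}\xi^{-10}$ for $\xi>0$. Therefore the terms with $D>0$ are negligible too.

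\subsection{Negative discriminants}

The terms with $D<0$ are holomorphic and of polynomial growth for $\epsilon\leq\Re z_1\leq4$, so we move $z_1$ to $\Re z_1=\epsilon$. Define
\begin{equation*}
\varphi_0(x):=\frac{x}{2\pi}\check\Omega_s\left(-\frac{x^2}{4\pi^2}\right)
=\frac1{2\pi i}\int_{(\sigma)}\widetilde\Omega_s(1/2+w)\gamma_-(w)\left(\frac{x}{2\pi}\right)^{2w}dw.
\end{equation*}
Since $|\gamma_-|\leq1$ on the imaginary axis, Plancherel's theorem and Lemma \ref{lem:weight} give
\begin{equation}\label{eq:phinorm}
\|\varphi_0\|^2\ll\int_0^{\infty}|\Omega_s(r)|^2dr\ll\theta_0^2\|\Omega\|^2\ll K^{-1}.
\end{equation}

On the line $\Re w=\sigma\leq0$ only $|\Im w|\asymp U$ matters. There $\gamma_-(w)\ll U^{-2\sigma}$ and $\widetilde\Omega_s(1/2+w)\ll\theta_0^{-2\sigma}$. Moving $\sigma$ far to the left, we see that $\varphi_0(x)\ll K^{-A}(1+x)^{-A}$ for $x\geq X:=U^2K^{\epsilon-1}$. We shall evaluate $\varphi_0$ only at points $x\geq K^{-2}$. So we may replace $\varphi_0$ by its product $\varphi$ with a smooth cutoff equal to $1$ on $[K^{-2},X]$ and supported in $[K^{-2}/2,2X]$. The function $\varphi$ is admissible and satisfies \eqref{eq:phinorm}. It is supported in $x\leq2K^{\epsilon}\leq U^{1/4}$, because $U\leq K^{1/2}$.

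Up to a negligible error, the part of the $n$-sum in \eqref{eq:decomp} belonging to a given $N$ is now
\begin{equation}\label{eq:jg}
\ll\sum_{jg\ll N}\frac{|\mathcal T(j,g)|}{jg^{3/2}},
\end{equation}
where
\begin{multline*}
\mathcal T(j,g):=\sum_{D<0}\frac{L(1/2,\chi_D)L(s,\chi_D)B_g(D,s)}{|D|^{1/2}}\\
\times\sum_{c=1}^{\infty}\frac{W_D(c)}{\sqrt c}c^{z_1-z_2}V\left(\frac{jgc}{N}\right)\varphi\left(\frac{\pi\sqrt{|D|}}{c}\right).
\end{multline*}
The supports of $V$ and $\varphi$ force $|D|\ll(NX)^2\leq U^4K^{4\epsilon}$. We split this range into intervals $H\leq|D|<2H$ and then open $V$ by Mellin inversion on the imaginary axis. For $x=\pi\sqrt{|D|}/c$ we have $c^{-iy}=x^{iy}(\pi\sqrt{|D|})^{-iy}$. Thus, up to factors of modulus one, the inner sum becomes a rapidly convergent integral of the sums in Lemma \ref{lem:weyl}, with test functions $x^{iy}\varphi(x)$. By that lemma and \eqref{eq:phinorm}, the sum of their squared moduli over $D$ is $O(U^4K^{-1+O(\epsilon)})$.

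Heath-Brown \cite[Theorem~2]{HB} proved that, for fixed $\sigma\in[1/2,1]$,
\begin{equation*}
\sum_{|D_0|\leq H}|L(\sigma+it,\chi_{D_0})|^4\ll(H(1+|t|))^{1+\epsilon},
\end{equation*}
where $D_0\neq1$ runs over fundamental discriminants. Writing $D=D_0\ell^2$ and using \eqref{eq:Bbound}, we obtain
\begin{equation*}
\sum_{H\leq-D<2H}\frac{|L(1/2,\chi_D)L(s,\chi_D)B_g(D,s)|^2}{|D|}\ll gK^{O(\epsilon)}.
\end{equation*}
The Cauchy-Schwarz inequality now yields
\begin{equation*}
\mathcal T(j,g)\ll g^{1/2}U^2K^{-1/2+O(\epsilon)},
\end{equation*}
so that \eqref{eq:jg} is $O(U^2K^{-1/2+O(\epsilon)})$. There are $O(\log K)$ values of $N$, and the factor $e^{z_1^2+z_2^2}$ in \eqref{eq:decomp} absorbs the polynomial dependence on $z_1$ and $z_2$. This proves \eqref{eq:goal}, and with it Theorems \ref{thm:fourier} and \ref{mainthm}.

\begin{thebibliography}{99}

\bibitem{BBFR} O. Balkanova, G. Bhowmik, D. Frolenkov, N. Raulf, \emph{A mean value result for a product of $GL(2)$ and $GL(3)$ $L$-functions}, arXiv preprint, 2017.

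\bibitem{BF1} O. Balkanova, D. Frolenkov, \emph{The mean value of symmetric square $L$-functions}, Algebra Number Theory 12 (2018), 35--59; arXiv:1610.06331.

\bibitem{BF2} O. Balkanova, D. Frolenkov, \emph{Non-vanishing of symmetric square $L$-functions in the weight aspect}, arXiv:2609.09942.

\bibitem{BF3} O. Balkanova, D. Frolenkov, \emph{Moments and non-vanishing of Maass form symmetric square $L$-functions in short intervals}, arXiv:2609.11119.

\bibitem{BR} J. Bernstein, A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.

\bibitem{Bl} V. Blomer, \emph{Sums of Hecke eigenvalues over values of quadratic polynomials}, Int. Math. Res. Not. (2008), Art. ID rnn059.

\bibitem{DK} S. Das, R. Khan, \emph{The third moment of symmetric square $L$-functions}, Q. J. Math. 69 (2018), 1063--1087.

\bibitem{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

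\bibitem{DFI} W. Duke, J. Friedlander, H. Iwaniec, \emph{Weyl sums for quadratic roots}, Int. Math. Res. Not. (2012), 2493--2549.

\bibitem{DIT} W. Duke, \"O. Imamo\u{g}lu, \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. 173 (2011), 947--981.

\bibitem{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{IM} H. Iwaniec, P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. 26 (2001), 465--482.

\bibitem{Kh} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. Lond. Math. Soc. 100 (2010), 736--762.

\bibitem{KY} R. Khan, M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023), 2029--2073.

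\bibitem{HMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Su} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

\bibitem{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
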